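\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newcommand{\WALL}{\operatorname{WALL}}

\begin{document}

\title{Beating Jackson's rule by two time units is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jackson's earliest due date rule schedules jobs with release times on one machine, without preemption, so that the maximum lateness exceeds the optimum by at most $p-1$, where $p$ is the largest job length.
We determine how much this guarantee can be improved in polynomial time.
For every fixed $p\ge 3$ the answer is exactly one time unit, unless $\mathrm{P}=\mathrm{NP}$.
An error of $p-2$ can be achieved.
But it is NP-hard to distinguish instances that can be scheduled on time from instances in which every schedule has lateness at least $p-2$, even if the only job lengths are $1$, $p-1$ and $p$.
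The best lower bound on the error that follows from earlier work is $p/3$.
The proof uses an auxiliary problem about the numbers of jobs completed before given points in time.
These numbers can simulate an integer program whose variables are read with an imprecision of less than one, and such programs are NP-hard by a reduction from Label Cover.
\end{abstract}

\section{Introduction}
We study how well the single machine problem $1|r_j|L_{\max}$ can be solved in polynomial time.
Jobs become available over time and may not be interrupted, and no job should finish long after its due date.

\begin{definition}[Single machine scheduling to minimize maximum lateness]
An instance is a set of jobs. Job $j$ has a release time $r_j\in\mathbb Z$, a due date $d_j\in\mathbb Z$ and a length $p_j\in\mathbb N$. We call $[r_j,d_j]$ its \emph{window}.
A \emph{schedule} gives each job a start time $S_j\ge r_j$ such that the intervals $[S_j,S_j+p_j)$ are disjoint.
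Its maximum lateness is $L_{\max}=\max_j(S_j+p_j-d_j)$.

\textbf{Goal:} find a schedule that minimizes $L_{\max}$. The minimum is denoted by $L^*$.
\end{definition}

Starting each job as early as possible in a given order yields integer start times, so $L^*$ is an integer.
Deciding whether $L^*\le0$ is strongly NP-complete \citep{GJ79}.
It takes polynomial time if all jobs have the same length \citep{GJST81}, or if the lengths are $1$ and $p$ \citep{Sgall12}.
\citet{EdW14} showed that there are no further easy sets of lengths: the problem is NP-complete for any two fixed lengths greater than one.

This leaves the question of how close to the optimum an efficient algorithm can get.
Since $L^*$ can be zero, the error has to be measured additively.
We say that an algorithm has \emph{error} $e$ if it always finds a schedule with $L_{\max}\le L^*+e$.

The standard algorithm is the rule of \citet{Jackson55}, which in the presence of release times is also known as Schrage's algorithm.
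Whenever the machine is free and a job is waiting, it starts a waiting job with the earliest due date.
Its error is at most $p_{\max}-1$, where $p_{\max}$ is the largest job length \citep{Carlier82}.
The rule underlies Carlier's branch and bound method, the heuristic of \citet{Potts80}, and the approximation schemes of \citet{HS92}.
The last two papers treat the formulation with delivery times. Their error bounds are a fraction of the length of the whole schedule, which can be far more than $p_{\max}$.

For load balancing on identical machines, the greedy rule also has error $p_{\max}$, and \citet{BRVW21} reduce this to $\varepsilon p_{\max}$ for every $\varepsilon>0$.
Such a scheme is ruled out for lateness. Scaling the hard instances of \citet{EdW14} with lengths $2$ and $3$ shows that an error below $p_{\max}/3$ is NP-hard.
We know of no stronger lower bound, and of no polynomial algorithm whose guarantee in terms of $p_{\max}$ is better than that of Jackson's rule.

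In this paper we close this gap exactly. Our main result is the lower bound.

\begin{theorem}[Hardness result]\label{thm:hard}
Let $p\ge3$ be a fixed integer. For instances with job lengths in $\{1,p-1,p\}$, it is NP-hard to distinguish $L^*\le 0$ from $L^*\ge p-2$.
\end{theorem}

The matching upper bound is a short combination of Sgall's algorithm with Jackson's rule.

\begin{theorem}[Matching algorithm]\label{thm:alg}
Let $p$ be the largest and $q$ the second largest of the distinct job lengths, with $q=1$ if all lengths are equal.
A schedule with $L_{\max}\le L^*+q-1$ can be found in time polynomial in $p$ and the input size.
\end{theorem}

So, assuming $\mathrm P\ne\mathrm{NP}$, the smallest error achievable in polynomial time for job lengths up to $p$ is exactly $p-2$, for every fixed $p\ge2$.
The case $p=2$ is due to Sgall, and the hardness for $p=3$ is due to Elffers and de Weerdt.
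Taking $p>2/\varepsilon$ shows that error $(1-\varepsilon)p_{\max}$ is NP-hard for every $\varepsilon>0$.
Jackson's rule is therefore an asymptotically optimal approximation algorithm.

\section{Overview of the reduction}
Until the end of Section~\ref{sec:hard} we fix $p\ge3$ and write
\[ q=p-1,\qquad \delta=p-3=q-2. \]
Jobs of lengths $p$, $q$ and $1$ are called \emph{long}, \emph{medium} and \emph{unit} jobs.
We need instances that remain hard when every job may be $\delta$ late.
This tolerance is almost a whole job, and it destroys any gadget in which a job just fails to fit.
We therefore work with numbers of jobs instead of their positions.

The time line is divided by jobs with tight windows, some of which are called \emph{walls}.
A schedule is compared with a fixed baseline.
At wall $t$, the numbers $N(t)$, $M(t)$ and $F(t)$ say how many more long, medium and unit jobs precede the wall than in the baseline.
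Then $pN(t)+qM(t)+F(t)$ is the amount by which the wall is displaced.
The auxiliary problem lists the constraints that we can impose on these numbers.

\begin{definition}[Wall system]\label{def:system}
A \emph{wall system} has walls $0,1,\dots,W$. The \emph{stretch} $t$ lies between walls $t-1$ and $t$. The system specifies:
\begin{itemize}
\item a set of \emph{capped} stretches;
\item a set of \emph{pinned} walls, some of which, including $0$ and $W$, are \emph{cuts};
\item a set of \emph{arcs} $(s,t)$ with $s<t$. No pinned wall lies strictly between $s$ and $t$, and no two arcs $(s,t)$, $(s',t')$ have $s<s'<t<t'$;
\item a set of \emph{links} $(s,t,\theta)$ with $s<t$ and a threshold $\theta\in\mathbb Z$. It contains $(z,z',0)$ for all consecutive cuts $z<z'$. It is \emph{order preserving}: no two links have $s<s'$ and $t>t'$.
\end{itemize}
A \emph{profile} assigns integers $N(t),M(t),F(t)$ to each wall such that
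\begin{enumerate}
\item[(a)] $N=M=0$ at every cut, and $F=0$ at every pinned wall;
\item[(b)] $K(t)\le K(t-1)$ for every capped stretch $t$, where $K=N+M$;
\item[(c)] $F(s)\le F(t)$ for every arc $(s,t)$;
\item[(d)] $N(s)+M(t)\le\theta$ for every link $(s,t,\theta)$.
\end{enumerate}
Let $V=pN+qM+F$. The profile is \emph{exact} if $V=0$ at all walls. It is \emph{loose} if there is a $w\in\{0,\dots,\delta\}$ such that $-w\le V\le\delta-w$ at all walls.
\end{definition}

Because $p=q+1$, we have at every wall
\begin{equation}\label{eq:V}
V=qK+N+F=pK-M+F.
\end{equation}

\begin{definition}[Problem $\WALL(p)$]
Given are a wall system and a positive integer $B$, in unary, with $|\theta|\le B$ for all links.

\textbf{Question:} does the system have an exact profile with all values in $[-B,B]$ (a yes-instance), or does it have no loose profile (a no-instance)? It is promised that one of the two holds.
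\end{definition}

Theorem~\ref{thm:hard} follows from two lemmas, since $L^*>\delta$ means $L^*\ge p-2$.

\begin{lemma}\label{lem:A}
An instance of $\WALL(p)$ can be transformed in polynomial time into a scheduling instance with job lengths $\{1,q,p\}$, such that yes-instances give $L^*\le0$ and no-instances give $L^*>\delta$.
\end{lemma}

\begin{lemma}\label{lem:B}
$\WALL(p)$ is NP-hard for every $p\ge3$.
\end{lemma}

The links are a quantitative version of the connected pairs of pending jobs of \citet{EdW14}.
Their realization by two nested families of windows, one per job length, is taken from that paper.
What is new is that the realization withstands lateness $\delta$, and that wall systems can do arithmetic despite this lateness.

\section{Reduction from $\WALL(p)$ to the original scheduling problem}
In this section we prove Lemma~\ref{lem:A}. We first describe the idea.

A job can be confined between two walls by its window. This gives inequalities such as (c).
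A gap of length $p$ cannot hold two non-unit jobs even if it grows by $\delta$, because
\begin{equation}\label{eq:cap}
p+\delta<2q.
\end{equation}
A row of such gaps gives (b).
For each link we add a \emph{mirror wall} in a capped region at the end of the time line. Long jobs carry $N(s)$ to this wall and medium jobs carry $M(t)$ to it, and there the cap bounds their sum.

Condition (a) cannot be enforced everywhere, since the tolerance allows some idle time and some exchange of medium for long jobs.
But both effects only accumulate along the time line, and their total is at most $\delta$.
So we repeat the system $\delta+1$ times, and one copy is unaffected.

\begin{definition}[Reduction]\label{def:redA}
Concatenate $\delta+1$ copies of the system, identifying the last wall of each copy with the first wall of the next. This gives walls $0,\dots,E$.
Number the links of all copies as $(s_i,t_i,\theta_i)$, $i=1,\dots,n$, so that both $s_i$ and $t_i$ are nondecreasing.
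Append walls $E+1,\dots,Z$, where $Z=E+n+1$. All new stretches are capped, and $Z$ is pinned.
The mirror wall of link $i$ is $m_i=Z-i$.
Put $\theta(m_i)=\theta_i$, and $\theta(t)=0$ for all other walls.

Let $H=2B$. A capped stretch consists of $2H$ \emph{gaps} of length $p$. Any other stretch is one gap of length $2Hp$.
Starting at time $0$, lay out all gaps in order, with one time unit before the first gap, between consecutive gaps, and after the last gap.
Each of these time units is the window of a unit job, called a \emph{separator}.
Each wall is identified with the separator at the corresponding boundary between stretches.

Define three families of pairs of walls:
\begin{align*}
\mathcal A_p&=\{(s_i,m_i): 1\le i\le n\}\cup\{(0,Z)\},\\
\mathcal A_q&=\{(t_i,m_i): 1\le i\le n\}\cup\{(0,Z)\},\\
\mathcal A_1&=\{\text{arcs}\}\cup\{\text{pairs of consecutive pinned walls}\}.
\end{align*}
Stretch $t$ contributes $H$ long jobs, $H-\theta(t)+\theta(t-1)$ medium jobs and $H$ unit jobs.
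For such a job of length $\ell$, take the smallest member of $\mathcal A_\ell$ that encloses the stretch.
The job is released at the due date of the left wall of this member, and is due at the release time of its right wall.
\end{definition}

Viewed as sets of stretches, the members of each $\mathcal A_\ell$ are pairwise nested or disjoint, and they cover all stretches.
So the windows are well defined.
Moreover, the non-separator jobs of length $\ell$ with windows inside a member of $\mathcal A_\ell$ are exactly those contributed by the stretches of that member.

The baseline has $H$ jobs of each length in every stretch. It fills the gaps, since $Hp+Hq+H=2Hp$.
The instance has polynomial size, and all its numbers are polynomially bounded.

A late separator could be overtaken by a unit job. The following exchange argument removes this possibility.

\begin{proposition}\label{prop:order}
If the constructed instance has $L^*\le\delta$, then it has a schedule with integer start times and $L_{\max}\le\delta$ in which job $i$ precedes job $j$ whenever $d_i\le r_j$.
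\end{proposition}
\begin{proof}
Take a schedule with integer start times and $L_{\max}\le\delta$.
Call $(j,i)$ an inversion if $j$ precedes $i$ and $d_i\le r_j$.
Choose an inversion with the fewest jobs between $j$ and $i$.
Then $j$ and all jobs in between have due dates greater than $r_j$, and hence greater than $d_i$.

Start $i$ at the old start time of $j$, and delay $j$ and the jobs in between by $p_i$.
No release time is violated, as $r_i<d_i\le r_j$.
The delayed jobs finish by the old completion time of $i$, which is at most $d_i+\delta$. So they are at most $\delta$ late.
Their due dates exceed $r_i$, so no new inversion arises, and one has disappeared. Repeat until none is left.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:A}]
\emph{Yes-instances.}
Use the given exact profile in every copy.
At $m_i$ put $N(m_i)=N(s_i)$ and $M(m_i)=F(m_i)=-N(s_i)$, and at $Z$ put all values to zero.
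Then $V=0$ everywhere, and $K=0$ at the walls $E,\dots,Z$.

Run all separators on time.
In stretch $t$, reserve $H+N(t)-N(t-1)$ slots of length $p$, $H+M(t)-M(t-1)$ slots of length $q$, and $H+F(t)-F(t-1)$ slots of length $1$.
These numbers are nonnegative because $H=2B$. The total length of the slots is $2Hp$ because $V=0$.
A capped stretch gets at most $2H$ non-unit slots by (b). We put these in different gaps and fill the rest with the unit slots.

Every member of $\mathcal A_\ell$ contains at least as many slots of length $\ell$ as its stretches contribute jobs of length $\ell$.
For $(s_i,m_i)$ this says $N(m_i)\ge N(s_i)$.
For $(t_i,m_i)$ it says $M(m_i)\ge M(t_i)-\theta_i$, which is (d).
For the other members it follows from (a) and (c).
We can thus assign jobs to slots inside their windows, treating the members from the smallest to the largest. Hence $L^*\le0$.

\emph{No-instances.}
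Suppose that $L^*\le\delta$. We construct a loose profile.
Take a schedule as in Proposition~\ref{prop:order}.
The separators are processed in order, and every other job is processed between the two walls that define its window.

Let $N(t)+tH$ and $M(t)+tH$ be the numbers of long and medium jobs that precede wall $t$.
Let $F(t)+tH$ be the amount of time between time $0$ and the start of wall $t$ that is idle or used by non-separator unit jobs.
Then $pN(t)+qM(t)+F(t)$ equals the lateness $\lambda(t)\in\{0,\dots,\delta\}$ of wall $t$.

By \eqref{eq:cap}, each gap of a capped stretch holds at most one non-unit job, so (b) holds.
Counting the jobs confined to the members of the three families gives
\[
F(s)\le F(t)\ \text{ for }(s,t)\in\mathcal A_1,\qquad N(s_i)\le N(m_i),\qquad M(t_i)\le M(m_i)+\theta_i .
\]
We have $K(0)=K(Z)=0$. The caps after wall $E$ give $K(E)\ge K(m_i)\ge K(Z)$. Therefore
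\[
N(s_i)+M(t_i)\le K(E)+\theta_i\qquad\text{and}\qquad K(0)\le K(E).
\]

Now subtract from each of $N$, $M$ and $F$ its value at wall $E$.
After this change, all three vanish at $E$, conditions (b), (c) and (d) hold on the walls $0,\dots,E$, and $K(0)\le0$.
Also $V(t)=\lambda(t)-\lambda(E)\ge-\delta$.
The function $F$ is nondecreasing along the pinned walls, so $F\le0$ at all cuts.

We claim that $N\le0$ and $K\ge0$ at all cuts, and that $N$ is nondecreasing along the cuts.
We argue backwards from $E$. Let $z'$ be a cut with $N(z')\le0$.
By \eqref{eq:V},
\[ qK(z')=V(z')-N(z')-F(z')\ge-\delta>-q, \]
so $K(z')\ge0$.
If $z$ is the preceding cut, then the link $(z,z',0)$ gives
\[ N(z)\le-M(z')=N(z')-K(z')\le N(z')\le 0. \]
This proves the claim.

In particular $K(0)=0$, so $N(0)+F(0)=V(0)\ge-\delta$.
Along the cuts, $N$ and $F$ are nondecreasing integers whose sum goes from at least $-\delta$ to $0$.
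There are $\delta+1$ copies, so in one of them both $N$ and $F$ are constant on the cuts.
Then $F$ is constant on all pinned walls of this copy.
By \eqref{eq:V}, the values of $qK$ at two of its cuts differ by at most $\delta<q$. So $K$, and hence $M$, is constant on its cuts as well.

Let $z$ be the first wall of this copy. Subtract from each of $N$, $M$ and $F$ its value at $z$.
Now (a) holds in the copy. Conditions (b) and (c) are unaffected, and (d) is preserved because we had $K(z)\ge0$.
Finally $V(t)=\lambda(t)-\lambda(z)$, so the profile is loose with $w=\lambda(z)$.
\end{proof}

\section{NP-hardness of $\WALL(p)$}\label{sec:hard}
In this section we prove Lemma~\ref{lem:B}.
We explain the idea, introduce the problem from which we reduce, and then give the construction and its proof.

\subsection{Informal description}
\paragraph{Variables}
Consider a pinned wall $\omega$, and let $x=K(\omega)$. By \eqref{eq:V},
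\begin{equation}\label{eq:omega}
M(\omega)=px-V(\omega),\qquad N(\omega)=-qx+V(\omega).
\end{equation}
So $M(\omega)$ measures $x$ and $N(\omega)$ measures $-x$, both with noise $V(\omega)$.
In a loose profile the noise takes only $q-1$ values, while a change of $x$ moves these measurements by at least $q$.
The integer $x$ is thus blurred almost completely, but not quite.

\paragraph{Sums}
Suppose that walls $a_1,\dots,a_m$ form a chain of links that starts and ends at a cut.
Adding the inequalities (d) along the chain bounds $K(a_1)+\dots+K(a_m)$ by the sum of the thresholds.
We obtain a linear inequality if we can copy a measurement into each $K(a_i)$.

\paragraph{Copying}
Links can transport a number without error, but only in order-preserving fashion.
An arc can fetch a number from across other links, but it passes through unit jobs and picks up an error of up to $\delta$.
That would erase what is left of $x$.
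We therefore multiply each measurement by $q$ before storing it, and divide by $q$ when it is fetched.
A copy then loses at most $1$, and the total blur of $x$ stays below one.

\subsection{Integer programs with imprecise variables}
The previous description leads to the following notion.

\begin{definition}[$(\alpha,\beta)$-solution]
Let $\alpha,\beta\ge0$. An integer vector $x$ is an \emph{$(\alpha,\beta)$-solution} of a system of linear inequalities if, for each inequality $\sum_jc_jx_j\le h$ of the system,
\[
\sum_{j:\,c_j>0}c_j(x_j-\alpha)+\sum_{j:\,c_j<0}c_j(x_j+\beta)\le h .
\]
\end{definition}

If $\alpha+\beta\ge1$, rounding any fractional solution gives an $(\alpha,\beta)$-solution. Below one, the problem is hard.

\begin{proposition}\label{prop:ip}
Let $0<\eta<1$ and $Q=\lceil 8/\eta\rceil$.
Consider systems in which every inequality has one, two or three variables, and all coefficients and right-hand sides are integers in $[-Q,Q]$.
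It is NP-hard to distinguish systems that have a solution with entries in $\{0,\dots,Q\}$ from systems that have no $(\alpha,\beta)$-solution with $\alpha+\beta\le1-\eta$.
\end{proposition}

This statement is in the spirit of the hardness of $(2+\varepsilon)$-SAT \citep{AGH17}. Linear programs whose solutions must avoid parts of $[0,1]$ were studied by \citet{BG19}.
The proof is a standard list decoding of Label Cover.

An instance of Label Cover is a bipartite graph with a map $\pi_e:[R]\to[R]$ for each edge $e=(u,v)$, where $u$ is on the left, $v$ is on the right, and $[R]=\{1,\dots,R\}$.
A labeling $f$ of the vertices satisfies $e$ if $\pi_e(f(u))=f(v)$.
We use the following consequence of the PCP theorem \citep{AS98,ALMSS98} and the parallel repetition theorem \citep{Raz98}.
For every $\gamma>0$ there is a constant $R$ for which it is NP-hard to distinguish instances where some labeling satisfies all edges from instances where every labeling satisfies at most a fraction $\gamma$ of them.

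\begin{proof}[Proof of Proposition~\ref{prop:ip}]
Take $\gamma=\eta/3$. For each vertex $v$ and each $S\subseteq[R]$, introduce variables $x_{v,S}$ and $y_{v,S}$.
The constraints are as follows, where an equation stands for two inequalities:
\begin{align}
&x_{v,\emptyset}\le0,\qquad x_{v,[R]}\ge1,\qquad 0\le y_{v,S}\le Q,\label{ip1}\\
&y_{v,S}=Qx_{v,S},\label{ip2}\\
&y_{v,S\cup S'}=y_{v,S}+y_{v,S'}&&\text{for disjoint }S,S',\label{ip3}\\
&y_{u,\pi_e^{-1}(j)}\le y_{v,\{j\}}&&\text{for }e=(u,v)\text{ and }j\in[R].\label{ip4}
\end{align}
If $f$ satisfies all edges, let $x_{v,S}$ be $1$ when $f(v)\in S$ and $0$ otherwise, and let $y=Qx$. This is a solution.

Conversely, take an $(\alpha,\beta)$-solution with $\alpha+\beta\le1-\eta$.
It violates \eqref{ip1} and \eqref{ip4} by less than $1$, and \eqref{ip3} by less than $2$.
By integrality, \eqref{ip1} and \eqref{ip4} hold exactly, and the two sides of \eqref{ip3} differ by at most $1$.
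From \eqref{ip2} we get
\[
x_{v,S}\le0\ \Rightarrow\ y_{v,S}\le Q\beta+\alpha,\qquad
x_{v,S}\ge1\ \Rightarrow\ y_{v,S}\ge Q(1-\alpha)-\beta .
\]
The second bound exceeds the first by at least $Q\eta-1$.

For each left vertex $u$ there is, by \eqref{ip1}, an $i$ with $x_{u,[i-1]}\le0$ and $x_{u,[i]}\ge1$. Put $f(u)=i$.
By \eqref{ip3}, $y_{u,\{i\}}\ge Q\eta-2$.
For an edge $e=(u,v)$ and $j=\pi_e(i)$, constraints \eqref{ip4} and \eqref{ip3} and the nonnegativity of $y$ give
\[ y_{v,\{j\}}\ge y_{u,\pi_e^{-1}(j)}\ge Q\eta-3. \]
So $\pi_e(f(u))$ lies in the list $\Lambda_v=\{j:y_{v,\{j\}}\ge Q\eta-3\}$.
Applying \eqref{ip3} repeatedly,
\[ Q\ge y_{v,\Lambda_v}\ge|\Lambda_v|(Q\eta-4)\ge|\Lambda_v|\,Q\eta/2, \]
so $|\Lambda_v|\le2/\eta$.
Labeling each non-isolated right vertex with a random element of its list satisfies an expected fraction of at least $\eta/2>\gamma$ of the edges.
\end{proof}

\subsection{General reduction to $\WALL(p)$}
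We use Proposition~\ref{prop:ip} with $\eta=1/(pq)$, so $Q=8pq$.
The wall system is built from rows of a common form.

\begin{definition}[Rows and tracks]\label{def:rows}
The walls strictly between two consecutive cuts form a \emph{row}. The first row is empty.
Every other row consists of a \emph{head} followed by zero or more \emph{storage walls}.
The head is either one wall, or two walls with a capped stretch between them.
All stretches between the first storage wall and the next cut are capped.

Consecutive cuts are linked. In addition, each nonempty row is linked to the previous row in one of two ways.
\begin{itemize}
\item The row is \emph{fresh}. The cut that opens the previous row is linked to the first wall of the head. Each wall of the previous row is linked to its own storage wall, in order.
\item The row is \emph{continuing}. The first wall of the previous row is linked to the first wall of the head. Each other wall of the previous row is linked to its own storage wall, in order.
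\end{itemize}
This determines the number of storage walls. All these links have threshold $0$.

The \emph{track} of a head wall $g$ consists of $g$ and the storage walls reached from it by following links through storage walls.
It extends to the last row, unless $g$ is the first wall of its row and the next row is continuing.
To \emph{bound $g$ by $\theta$} means to add a link with threshold $\theta$ from the wall of its track in the last row to the final cut $W$.
\end{definition}

\begin{definition}[Reduction]\label{def:redB}
After the empty row, there are three rows for each variable:
\begin{enumerate}
\item a fresh row with head $(a,b)$, where $b$ is pinned;
\item a continuing row whose head is a single pinned wall $\omega$;
\item a continuing row with head $(a',b')$, where $b'$ is pinned and $a'$ is bounded by $0$.
\end{enumerate}
We call $b$ the \emph{positive register} and $b'$ the \emph{negative register} of the variable.

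The rows for the inequalities come after those for all variables.
For an inequality $\sum_jc_jx_j\le h$, form a list $g_1,\dots,g_m$ of registers.
It contains the positive register of $x_j$ exactly $qc_j$ times if $c_j>0$, and the negative register of $x_j$ exactly $p|c_j|$ times if $c_j<0$.
Add $m$ rows with heads $(a_1,b_1),\dots,(a_m,b_m)$. The first is fresh and the others are continuing.
For each $i$, bound $b_i$ by $0$, and add an arc from $b_i$ to the storage wall of its row that lies on the track of $g_i$.
Bound $a_m$ by $pqh$.

No other walls are pinned, apart from the cuts, and no other stretches are capped. Finally, let $B=6p^3Q^2$.
\end{definition}

This is a wall system of polynomial size.
The tracks of all registers and of all bounded walls extend to the last row.
The links that leave a row and its opening cut end, in the same order, at the next cut and in the next row, or at $W$ in the case of the last row. So the links are order preserving.
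A row has at most one arc, and a row with an arc has no pinned wall.

\subsection{Reduction proof}
\begin{lemma}[Solution $\Rightarrow$ exact profile]\label{lem:dir1}
If the system of inequalities has a solution with entries in $\{0,\dots,Q\}$, then the wall system has an exact profile with values in $[-B,B]$.
\end{lemma}
\begin{proof}
All values at cuts are zero. For a variable with value $x$, use the following values.
\[
\begin{array}{c|ccccc}
 & a & b & \omega & a' & b'\\\hline
N & -px & pqx & -qx & 0 & -q^2x\\
M & 0 & -p^2x & px & qx & pqx\\
F & p^2x & 0 & 0 & -q^2x & 0\\\hline
K & -px & -px & x & qx & qx
\end{array}
\]
At a storage wall on the track of $g$, put $N=N(g)$ and $M=F=-N(g)$. There $K=0$.

For an inequality, let $Y_i=px_j$ if $g_i$ is the positive register of $x_j$, and $Y_i=-qx_j$ if it is the negative one. In both cases $N(g_i)=qY_i$. Put
\begin{align*}
N(a_i)&=Y_1+\dots+Y_i, & M(a_i)&=-(Y_1+\dots+Y_{i-1}), & F(a_i)&=-pN(a_i)-qM(a_i),\\
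N(b_i)&=0, & M(b_i)&=Y_i, & F(b_i)&=-qY_i .
\end{align*}

Then $V=0$ at all walls, and (a) holds.
The two ends of every capped stretch have the same $K$, and the two ends of every arc have the same $F$.
All links hold with equality, except possibly those that bound a wall $a_m$.
These hold because $N(a_m)=pq\sum_jc_jx_j\le pqh$.
Since $m\le3pQ$ and $|Y_i|\le pQ$, all values and thresholds lie in $[-B,B]$.
\end{proof}

For the other direction we use two properties of rows.

\begin{proposition}\label{prop:track}
In any profile, a storage wall $t$ on the track of $g$ satisfies
\[ N(t)\ge N(g)\qquad\text{and}\qquad F(t)\le V(t)-N(g). \]
If $g$ is bounded by $\theta$, then $N(g)\le\theta$.
\end{proposition}
\begin{proof}
The caps between $t$ and the next cut give $K(t)\ge0$.
If $s$ precedes $t$ on the track, then $N(t)\ge-M(t)\ge N(s)$ by (d). So $N$ is nondecreasing along the track.
By \eqref{eq:V}, $F(t)=V(t)-qK(t)-N(t)\le V(t)-N(g)$.
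The last claim follows from the added link and $M(W)=0$.
\end{proof}

\begin{proposition}\label{prop:head}
In any profile, a head with two walls $(a,b)$ satisfies
\[ qK(a)+N(b)+F(b)\ge V(b). \]
\end{proposition}
\begin{proof}
Apply \eqref{eq:V} at $b$, and use $K(b)\le K(a)$.
\end{proof}

\begin{lemma}[Loose profile $\Rightarrow$ $(\alpha,\beta)$-solution]\label{lem:dir2}
If the wall system has a loose profile, then the system of inequalities has an $(\alpha,\beta)$-solution with $\alpha+\beta\le1-1/(pq)$.
\end{lemma}
\begin{proof}
Let $-w\le V\le\delta-w$ at all walls. For each variable $x_j$, let $\omega_j$ be its wall $\omega$, and put $x_j=K(\omega_j)$.

\emph{The registers.}
Consider the three rows of one variable.
The first row is fresh, so $M(a)\le0$. The link from $a$ to $\omega$ gives $N(a)\le-M(\omega)$. Hence $K(a)\le-M(\omega)$.
The link from $\omega$ to $a'$ gives $M(a')\le-N(\omega)$, and $a'$ is bounded by $0$. Hence $K(a')\le-N(\omega)$.
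Since $b$ and $b'$ are pinned, Proposition~\ref{prop:head} yields
\begin{equation}\label{eq:reg}
N(b)\ge qM(\omega)-w,\qquad N(b')\ge qN(\omega)-w .
\end{equation}

\emph{One term.}
Consider the rows of an inequality $\sum_jc_jx_j\le h$.
Let $Y_i=M(\omega_j)$ if $g_i$ is the positive register of $x_j$, and $Y_i=N(\omega_j)$ if it is the negative one.
By \eqref{eq:reg}, $N(g_i)\ge qY_i-w$.

Let $t$ be the storage wall at which the arc from $b_i$ ends.
By (c) and Proposition~\ref{prop:track}, $F(b_i)\le V(t)-N(g_i)$ and $N(b_i)\le0$.
Proposition~\ref{prop:head} now gives
\[
qK(a_i)\ \ge\ V(b_i)-V(t)+N(g_i)\ \ge\ qY_i-w-\delta\ >\ q(Y_i-2).
\]
As $K(a_i)$ and $Y_i$ are integers, $K(a_i)\ge Y_i-1$.

\emph{The sum.}
We have $M(a_1)\le0$ because the first row is fresh, $N(a_i)+M(a_{i+1})\le0$ because the others are continuing, and $N(a_m)\le pqh$ by Proposition~\ref{prop:track}.
Adding these inequalities gives
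\begin{equation}\label{eq:sum}
\sum_{i=1}^m(Y_i-1)\le\sum_{i=1}^mK(a_i)\le pqh .
\end{equation}
Put $\alpha=(\delta-w+1)/p$ and $\beta=(w+1)/q$. By \eqref{eq:omega},
\[
M(\omega_j)-1\ge p(x_j-\alpha),\qquad N(\omega_j)-1\ge-q(x_j+\beta).
\]
The left side of \eqref{eq:sum} contains the first of these terms $qc_j$ times if $c_j>0$, and the second $p|c_j|$ times if $c_j<0$.
Dividing by $pq$ shows that $x$ is an $(\alpha,\beta)$-solution.
Finally, $\delta+2=q$ gives
\[
\alpha+\beta=1-\frac{\delta-w+1}{pq}\le1-\frac1{pq}.\qedhere
\]
\end{proof}

Proposition~\ref{prop:ip} and Lemmas~\ref{lem:dir1} and~\ref{lem:dir2} prove Lemma~\ref{lem:B}.
With Lemma~\ref{lem:A}, this completes the proof of Theorem~\ref{thm:hard}.

\section{A matching algorithm}
We use the following result of \citet{Sgall12}.
For jobs with lengths in $\{1,p\}$ and integer release times and due dates, one can find in polynomial time a single machine schedule that meets all due dates, or decide that none exists.
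The rest of the proof is the usual analysis of Jackson's rule \citep{Potts80,Carlier82}. The extra observation is that the longest jobs can be prevented from causing the error.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Split every job of length less than $p$ into unit jobs with the same window.
The optimum $L'$ of the resulting instance is at most $L^*$.
By Sgall's algorithm and binary search, compute $L'$ and an optimal schedule $S'$ with integer start times.
Add $L'$ to all due dates, so that $S'$ meets them.
Then shrink the window of each job of length $p$ to the interval it occupies in $S'$.
Run Jackson's rule on the original, unsplit jobs with these windows.
It suffices to show that every job $j$ finishes by $d_j+q-1$, where $d_j$ is its new due date.

Let $J$ be the longest run of jobs that ends with $j$, is processed without idle time, and has all due dates at most $d_j$.
Let $a$ be the start time of this run, and let $r\le a$ be the earliest release time in $J$.
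The schedule $S'$ processes all of $J$ within $[r,d_j]$, so the total length of $J$ is at most $d_j-r$.
Hence $j$ finishes by $d_j+(a-r)$, and we are done if $a=r$.

If $r<a$, then a job of $J$ is waiting throughout $[r,a)$, so some job $h$ finishes at time $a$.
By the choice of $J$ we have $d_h>d_j$.
The rule would not have started $h$ while a job of $J$ was waiting. So $h$ started before $r$, and $a-r\le p_h-1$.
If $p_h=p$, then $h$ occupies its whole window in $S'$, and this window contains $[r,d_j]$. That is impossible, because $S'$ processes $J$ there.
Thus $p_h\le q$, and $a-r\le q-1$.
\end{proof}

\section{Discussion}
The exact problem is easy for one job length and for the lengths $\{1,p\}$. The approximate problem has the same boundary when only the largest length is prescribed.
With tolerance $e$, Theorem~\ref{thm:alg} treats every job of length at most $e+1$ as if it were preemptive, and it succeeds if at most one longer length remains.
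Theorem~\ref{thm:hard} shows that the two next lengths, $e+2$ and $e+3$, together with unit jobs, already make the problem hard.

The theorem also limits lower bounds.
Solving the preemptive relaxation determines $L^*$ to within $p_{\max}-1$.
Unless $\mathrm P=\mathrm{NP}$, no relaxation that can be solved in polynomial time does so to within $p_{\max}-3$, for any fixed $p_{\max}\ge3$.

Two questions remain open.
First, we have not determined the best error for every individual set of job lengths. Our reduction needs unit jobs, and it needs the two other lengths to be close for \eqref{eq:cap} to hold. For exactly two lengths $p>q$, we do not know whether the error $q-1$ of Theorem~\ref{thm:alg} is always optimal.
Second, on $m$ identical machines the earliest due date rule has error at most $(2-1/m)p_{\max}$ \citep{Gusfield84}.
Our argument does not extend to a fixed $m\ge2$, because the tolerances of the machines add up and the noise in \eqref{eq:omega} is then no longer smaller than a job.

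\begin{thebibliography}{99}

\bibitem[Arora et~al.(1998)]{ALMSS98}
S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy.
Proof verification and the hardness of approximation problems.
\emph{Journal of the ACM}, 45(3):501--555, 1998.

\bibitem[Arora and Safra(1998)]{AS98}
S.~Arora and S.~Safra.
Probabilistic checking of proofs: a new characterization of NP.
\emph{Journal of the ACM}, 45(1):70--122, 1998.

\bibitem[Austrin et~al.(2017)]{AGH17}
P.~Austrin, V.~Guruswami, and J.~H{\aa}stad.
$(2+\varepsilon)$-Sat is NP-hard.
\emph{SIAM Journal on Computing}, 46(5):1554--1573, 2017.

\bibitem[Brakensiek and Guruswami(2019)]{BG19}
J.~Brakensiek and V.~Guruswami.
Bridging between 0/1 and linear programming via random walks.
In \emph{Proceedings of STOC}, 2019. arXiv:1904.04860.

\bibitem[Buchem et~al.(2021)]{BRVW21}
M.~Buchem, L.~Rohwedder, T.~Vredeveld, and A.~Wiese.
Additive approximation schemes for load balancing problems.
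In \emph{Proceedings of ICALP}, 2021. arXiv:2007.09333.

\bibitem[Carlier(1982)]{Carlier82}
J.~Carlier.
The one-machine sequencing problem.
\emph{European Journal of Operational Research}, 11(1):42--47, 1982.

\bibitem[Elffers and de~Weerdt(2014)]{EdW14}
J.~Elffers and M.~de~Weerdt.
Scheduling with two non-unit job lengths is NP-complete.
arXiv:1412.3095, 2014.

\bibitem[Garey and Johnson(1979)]{GJ79}
M.~R. Garey and D.~S. Johnson.
\emph{Computers and Intractability}.
Freeman, 1979.

\bibitem[Garey et~al.(1981)]{GJST81}
M.~R. Garey, D.~S. Johnson, B.~B. Simons, and R.~E. Tarjan.
Scheduling unit-time tasks with arbitrary release times and deadlines.
\emph{SIAM Journal on Computing}, 10(2):256--269, 1981.

\bibitem[Gusfield(1984)]{Gusfield84}
D.~Gusfield.
Bounds for naive multiple machine scheduling with release times and deadlines.
\emph{Journal of Algorithms}, 5(1):1--6, 1984.

\bibitem[Hall and Shmoys(1992)]{HS92}
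L.~A. Hall and D.~B. Shmoys.
Jackson's rule for single-machine scheduling: making a good heuristic better.
\emph{Mathematics of Operations Research}, 17(1):22--35, 1992.

\bibitem[Jackson(1955)]{Jackson55}
J.~R. Jackson.
Scheduling a production line to minimize maximum tardiness.
Research Report 43, Management Science Research Project, UCLA, 1955.

\bibitem[Potts(1980)]{Potts80}
C.~N. Potts.
Analysis of a heuristic for one machine sequencing with release dates and delivery times.
\emph{Operations Research}, 28(6):1436--1441, 1980.

\bibitem[Raz(1998)]{Raz98}
R.~Raz.
A parallel repetition theorem.
\emph{SIAM Journal on Computing}, 27(3):763--803, 1998.

\bibitem[Sgall(2012)]{Sgall12}
J.~Sgall.
Open problems in throughput scheduling.
In \emph{Proceedings of ESA}, pages 2--11, 2012.

\end{thebibliography}

\end{document}
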